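\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\XX}{\mathfrak X}
\newcommand{\gm}{\Gamma}
\newcommand{\tgm}{\widetilde\Gamma}
\newcommand{\tG}{\widetilde G}
\newcommand{\tH}{\widetilde H}
\newcommand{\tK}{\widetilde K}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\aA}{\mathcal A}
\newcommand{\bB}{\mathcal B}
\newcommand{\dD}{\mathcal D}
\newcommand{\gG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\Tr}{Tr}
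\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hor}{hor}

\title{Chern character for twisted $K$-theory\\ of proper differentiable stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
To a proper differentiable stack $\XX$ and a class $\alpha\in H^3(\XX,\zz)$ we attach a complex of delocalized differential forms. We prove that it computes the periodic cyclic homology of the twisted convolution algebra, and that its subcomplex of forms of finite type computes $K^*_\alpha(\XX)\otimes\cc$. The isotropy groups may be arbitrary compact Lie groups, and $\XX$ need not be compact or a global quotient. For orbifolds the two complexes have the same cohomology, and one recovers the Chern character theorem of Tu and Xu. For actions of compact Lie groups we obtain a twisted version of the theorem of Block and Getzler, which solves a problem posed by Tu and Xu.
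\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The Chern character identifies the complexified $K$-theory of a manifold with its de Rham cohomology. Twisted $K$-groups $K^*_\alpha(\XX)$ exist for much more general spaces, in particular for every stack $\XX$ presented by a proper Lie groupoid \cite{TXL04}. One would like to describe them by differential forms as well.

For orbifolds this was done by Tu and Xu \cite{TX06}, who extended results of Baum--Connes \cite{BC}, Adem--Ruan \cite{AR} and Mathai--Stevenson \cite{MS}. Represent $\alpha$ by an $S^1$-central extension $\tgm\to\gm\toto M$ of a proper \'etale groupoid, with associated line bundle $L$, and choose a connection and a curving. Their theorem gives isomorphisms
\begin{equation}\label{eq:TX}
K^*_\alpha(\XX)\otimes\cc\ \cong\ HP_*(C_c^\infty(\gm,L))\ \cong\ H^*_c(\XX,\alpha),
\end{equation}
where the last group is a twisted de Rham cohomology of the inertia orbifold.

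Three difficulties arise when isotropy groups have positive dimension. The inertia stack is singular, and curvings need not exist. Moreover, the first isomorphism in \eqref{eq:TX} is false. For a compact Lie group $G$ acting on a point, the Chern character is the inclusion of the complexified representation ring $R(G)$ in the ring $R^\infty(G)$ of smooth class functions. Thus two cohomology theories are needed.

We define both by natural differential forms. A \emph{probe} is a principal $\tgm$-bundle $P\to S$ with a compact abelian Lie group $T$ of automorphisms and an invariant Ehresmann connection. A \emph{delocalized form} assigns to each probe, in a natural way, a smooth function $T\to\Omega^*(S)$. The main requirement is that shifting the connection by $\beta\in\Omega^1(S,\ft)$ translates this function formally by $d\beta$. The form has \emph{finite type} if the functions are, locally on $S$, trigonometric polynomials. The differential is $d$, and no connection or curving on the gerbe is chosen. We obtain $\zz/2$-graded groups with compact supports $H^*_c(\XX,\alpha)$ and $H^*_{c,\fin}(\XX,\alpha)$. Our main result is the following.

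\begin{them}\label{thm:main}
Let $\XX$ be a proper differentiable stack, let $\alpha\in H^3(\XX,\zz)$, and let $\tgm\to\gm\toto M$ be any $S^1$-central extension representing $\alpha$. There is a commutative diagram
$$\begin{CD}
K^*_\alpha(\XX)\otimes\cc @>{\ch}>> HP_*(C_c^\infty(\gm,L))\\
@V{\ch_\fin}V{\cong}V @V{\tau}V{\cong}V\\
H^*_{c,\fin}(\XX,\alpha) @>>> H^*_c(\XX,\alpha)
\end{CD}$$
in which $\ch$ is the Connes--Karoubi Chern character and both vertical maps are isomorphisms. If $\XX$ is an orbifold, the lower map is an isomorphism, and both lower groups are the twisted cohomology of \cite{TX06}.
\end{them}

For quotient stacks the result can be stated in the Cartan model.

\begin{them}\label{thm:quot}
Let a compact Lie group $G$ act on a manifold $N$. Let $\XX=[N/G]$ and $\alpha\in H^3_G(N,\zz)$. Then $\ch$ and $\tau$ induce isomorphisms
$$(K^*_\alpha(\XX)\otimes\cc)\otimes_{R(G)}R^\infty(G)\ \cong\ HP_*(C_c^\infty(\gm,L))\ \cong\ H^*_c(\XX,\alpha).$$
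If $N$ is compact, these groups are also isomorphic to the cohomology of the complex $\gG(N)$ of global twisted equivariant forms (Definition \ref{def:global}).
\end{them}

For $\alpha=0$ and $N$ compact, the isomorphisms between $K$-theory, $HP_*$ and $H^*(\gG(N))$ are due to Block, Brylinski and Block--Getzler \cite{Bry,BG}, following Baum--Brylinski--MacPherson \cite{BBM}; see also Duflo--Vergne \cite{DV93}. The closest earlier work in the twisted case is \cite{TX15}. There Tu and Xu construct a localized complex for each $g\in G$, together with a chain map into it. They pose the problem of defining global twisted equivariant forms and proving that these compute periodic cyclic homology. Theorem \ref{thm:quot} solves this problem. We use our own chain map, and do not compare it with theirs.

Freed--Hopkins--Teleman \cite{FHT} computed the completions of twisted equivariant $K$-theory at conjugacy classes. Dimakis--Melrose \cite{DM} describe untwisted equivariant $K$-theory by forms on a resolution of the orbit space. These works concern quotients by compact groups. Many proper stacks are not of this form; an $S^1$-gerbe of infinite order over a compact manifold is an example. For general proper Lie groupoids, Pflaum--Posthuma--Tang \cite{PPT} proved a localization theorem for untwisted Hochschild homology. We do not need to compute Hochschild homology, only to know that it vanishes in high degrees.

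Several ideas are borrowed. Natural forms on bundles with connection are the subject of Freed--Hopkins \cite{FH}, and Berwick-Evans--Han \cite{BH} interpret equivariant Chern characters in a related way. Our shift condition is an intrinsic, infinitesimal version of the gluing condition in \cite{BG,DV93}. The map $\tau$ is given by the formula of Jaffe--Lesniewski--Osterwalder \cite{JLO} and Gorokhovsky \cite{Gor}, as in \cite{MS,TX06}. The passage from local to global follows the strategy of \cite{TX06}.

Section 2 collects facts on proper groupoids and compact groups. Section 3 defines the twisted cohomology groups. Section 4 constructs $\tau$ and $\ch_\fin$ and proves that they are isomorphisms. Section 5 treats orbifolds and quotient stacks.

\section{$S^1$-gerbes over proper stacks}

\subsection{Central extensions and twisted $K$-theory}

Manifolds are Hausdorff and second countable. Their components may have different, bounded, dimensions. Classes in $H^3(\XX,\zz)$ correspond to Morita equivalence classes of $S^1$-central extensions $\tgm\to\gm\toto M$, where $\gm$ is a proper Lie groupoid presenting $\XX$ \cite{TXL04}. We write $|\XX|=M/\gm$. The product $\gamma\delta$ is defined when $s(\gamma)=t(\delta)$.

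Fix a smooth left Haar system on $\tgm$. A \emph{cutoff function} is a smooth function $c\geq0$ on $M$ such that $t$ is proper on $\supp(c\circ s)$ and $\int_{t^{-1}(x)}c(s(\gamma))\,d\gamma=1$ for all $x$. There is one supported in any open set which meets every orbit. Averaging with $c$ gives invariant smooth partitions of unity.

We call a function $a$ on $\tgm$ \emph{twisted} if $a(z\gamma)=z^{-1}a(\gamma)$ for $z\in S^1$. The convolution algebra $\aA=C_c^\infty(\gm,L)$ consists of the twisted elements of $C_c^\infty(\tgm)$. By definition, $K^*_\alpha(\XX)$ is the $K$-theory of its completion $C^*_r(\gm,L)$.

The algebra $\aA$ and its matrix algebras are stable under holomorphic functional calculus \cite{TXL04,TX06}. This rests on the identity
\begin{equation}\label{eq:inverse}
(1+a)^{-1}-1=-a+a(1+a)^{-1}a.
\end{equation}
Indeed, the operators defined by $a$ on $L^2(t^{-1}(x))$ form a norm-smooth family in local trivializations. So do the inverses of $1+a$, and hence the last term has a smooth invariant kernel.

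We use two kinds of functoriality.
\begin{itemize}
\item An open subset $M'\subset M$ gives an extension $\tgm|_{M'}$, whose algebra is included in $\aA$. Any two Morita equivalent extensions are restrictions of a third one, the linking extension, to open and closed subsets meeting every orbit.
\item A right $\gm$-manifold $N$ gives an extension $N\rtimes\tgm$ of the proper groupoid $N\rtimes\gm$, with algebra $\aA(N)$. A proper equivariant map $N'\to N$ induces a homomorphism $\aA(N)\to\aA(N')$.
\end{itemize}

\begin{lem}\label{lem:slice}
Let $x\in M$, and let $\tG\to G$ be the extension of isotropy groups at $x$. On an invariant neighborhood of $x$, the extension $\tgm\to\gm$ is Morita equivalent to $V\rtimes\tG\to V\rtimes G$, where $V$ is an orthogonal representation of $G$.
\end{lem}
\begin{proof}
Apply the linearization theorem \cite{Zung,CS} to the proper groupoid $\tgm$. It gives a slice $V$ through $x$, diffeomorphic to a representation, with $\tgm|_V\cong V\rtimes\tG$. The central circle becomes a continuous family of homomorphisms $i_v:S^1\to\tG$. Nearby homomorphisms of compact Lie groups are conjugate \cite{CF}, and $i_0$ is central. Hence $i_v=i_0$ for all $v$.
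\end{proof}

\subsection{Class functions}

For a compact Lie group $G$, we regard $R(G)$ as the complex span of the characters in $R^\infty(G)$. For a central extension $\tG$, we denote by $R_\tw(\tG)\subset R^\infty_\tw(\tG)$ the subspaces of twisted functions.

\begin{lem}\label{lem:ind}
Let $G$ be a compact Lie group and $\rho:G\to U(n)$ a homomorphism. There are finitely many closed subgroups $H_i\supset\ker\rho$ with $\rho(H_i)$ abelian, and linear maps $I_i$ from class functions on $H_i$ to class functions on $G$, such that
$$I_i(R(H_i))\subset R(G),\qquad I_i(f|_{H_i}\,\psi)=f\,I_i(\psi),\qquad \sum_iI_i(1)=1.$$
The maps $I_i$ commute with translation by central elements of $G$ lying in $\ker\rho$.
\end{lem}
\begin{proof}
For a closed subgroup $H$, Segal's induction \cite{Seg,Oli} is given by
$$\mathrm{ind}_H^G(\psi)(g)=\sum_F\chi(F)\,\psi(x_F^{-1}gx_F).$$
Here $F$ runs over the components of $(G/H)^g$, $x_FH\in F$, and $\chi$ is the Euler characteristic. It sends characters to virtual characters, by the Lefschetz formula for the de Rham operator of $G/H$ with coefficients in a homogeneous bundle.

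The flag manifold $\mathrm{Fl}$ of $\cc^n$ is a finite $G$-CW complex \cite{Ill}, with cells $G/H_i\times D^{n_i}$ and $\rho(H_i)$ abelian. For every $g$ we have $\sum_i(-1)^{n_i}\chi((G/H_i)^g)=\chi(\mathrm{Fl}^g)=n!$. Put $I_i=\frac{(-1)^{n_i}}{n!}\mathrm{ind}_{H_i}^G$.
\end{proof}

\begin{lem}\label{lem:class}
Let $f$ be a class function on a compact Lie group $G$. If $f$ is smooth on every closed abelian subgroup, then $f\in R^\infty(G)$. If $f|_H\in R(H)$ for every closed abelian subgroup $H$, then $f\in R(G)$.
\end{lem}
\begin{proof}
Let $G^g$ be the centralizer of $g$, with Lie algebra $\fg^g$. The function $X\mapsto f(g\exp X)$ on $\fg^g$ is invariant, and it is smooth on a Cartan subalgebra. By the smooth Chevalley restriction theorem \cite{Dad}, it is smooth. The map $(h,X)\mapsto hg\exp(X)h^{-1}$ is a submersion at $(1,0)$, so $f$ is smooth near $g$.

For the second assertion, take $\rho$ faithful in Lemma \ref{lem:ind} and write $f=\sum_iI_i(f|_{H_i})$.
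\end{proof}

\section{Twisted cohomology}

\subsection{Delocalized forms}

A principal $\tgm$-bundle is a surjective submersion $P\to S$ with a right $\tgm$-action, along a map $\mu:P\to M$, which is free and transitive on the fibers. It determines a map $S\to|\XX|$. The central circle acts on $P$ by automorphisms. For $p,q$ in the same fiber, define $p^{-1}q\in\tgm$ by $q=p\cdot(p^{-1}q)$. The Haar system gives each fiber a measure $dp$, which is preserved by automorphisms.

By a \emph{connection} on $P$ we mean a smooth horizontal lift $v\mapsto v^h$ for the submersion $P\to S$. No invariance under $\tgm$ is required. Connections form an affine space and can be pulled back.

\begin{defn}
A \emph{probe} $\xi=(S,P,T,\nabla)$ consists of a principal $\tgm$-bundle $P$ over a manifold $S$, a compact abelian Lie group $T$ acting smoothly on $P$ by automorphisms over $\mathrm{id}_S$, and a connection $\nabla$ invariant under $T$ and $S^1$.
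\end{defn}

There are three operations on probes.
\begin{itemize}
\item A smooth map $f:S'\to S$ and a homomorphism $\phi:T'\to T$ give a probe $(f,\phi)^*\xi$.
\item Replacing $T$ by $T\times S^1$, with $S^1$ acting as the central circle, gives a probe $\xi^+$.
\item For $\beta\in\Omega^1(S,\ft)$, the \emph{shifted} probe $\xi+\beta$ has horizontal lift $v^h+\beta(v)_P$. Here $X_P$ is the vector field generated by $X\in\ft$.
\end{itemize}
Write $\beta=\sum_j\beta^jX_j$ in a basis of $\ft$, and let $\partial_j$ be the derivative along $X_j$ on $T$. The operator $\partial_{d\beta}=\sum_jd\beta^j\wedge\partial_j$ on $C^\infty(T,\Omega^*(S))$ is nilpotent. All forms have complex coefficients.

\begin{defn}\label{def:forms}
A \emph{delocalized form} $\omega$ assigns to each isomorphism class of probes $\xi$ with base $S$ and group $T$ an element $\omega_\xi\in C^\infty(T,\Omega^*(S))$, subject to
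\begin{itemize}
\item[(D1)] $\omega_{(f,\phi)^*\xi}(\zeta')=f^*\omega_\xi(\phi(\zeta'))$ for $\zeta'\in T'$;
\item[(D2)] $\omega_{\xi^+}(\zeta,z)=z^{-1}\omega_\xi(\zeta)$ for $\zeta\in T$ and $z\in S^1$;
\item[(D3)] $\omega_{\xi+\beta}=\exp(\partial_{d\beta})\,\omega_\xi$.
\end{itemize}
It has \emph{finite type} if, for every probe, each point of $S$ has a neighborhood on which only finitely many Fourier coefficients of $\omega_\xi$ are nonzero.
\end{defn}

With the differential $d$ and the parity grading, these forms give complexes $\dD_\fin(\tgm)\subset\dD(\tgm)$. We say that $\omega$ vanishes over an open set $U\subset|\XX|$ if $\omega_\xi=0$ whenever $S$ maps into $U$. This defines the support of $\omega$ in $|\XX|$. Delocalized forms constitute a fine sheaf on $|\XX|$, since they can be multiplied by invariant smooth functions.

\begin{defn}
The groups $H^*_c(\XX,\alpha)$ and $H^*_{c,\fin}(\XX,\alpha)$ are the cohomology groups of the subcomplexes $\dD_c(\tgm)$ and $\dD_{c,\fin}(\tgm)$ of compactly supported forms.
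\end{defn}

\subsection{Homotopy invariance and Morita invariance}

A \emph{construction} $\Phi$ assigns to each probe of one extension a probe of another, with the same base and group, compatibly with isomorphisms and with the three operations. It induces a chain map by $(\Phi^*\omega)_\xi=\omega_{\Phi\xi}$.

A \emph{homotopy} is defined in the same way, except that $\Phi\xi$ has base $S\times\rr$, to which $f$ and $\beta$ are extended trivially. Integrating $\omega_{\Phi\xi}$ over $[0,1]$ gives a delocalized form, because integration commutes with $\partial_{d\beta}$. By Stokes' formula, this is a chain homotopy between $\Phi_0^*$ and $\Phi_1^*$. It preserves finite type because $[0,1]$ is compact.

\begin{lem}\label{lem:htpy}
The following statements hold for $\dD$ and for $\dD_\fin$. Statements (b) and (c) also hold with compact supports.
\begin{itemize}
\item[(a)] Equivariant maps of $\gm$-manifolds induce pull-back maps, and smoothly equivariantly homotopic maps induce chain homotopic maps.
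\item[(b)] A construction which changes only the connection induces a map homotopic to the identity.
\item[(c)] Suppose that a class of probes is stable under isomorphisms and the three operations, and that a construction as in (b) retracts all probes onto this class. Then restriction to the forms defined on this class is a homotopy equivalence.
\end{itemize}
\end{lem}
\begin{proof}
A probe of $N\rtimes\tgm$ is a probe of $\tgm$ with a $T$-invariant equivariant map $P\to N$. Composing this map with a map or a homotopy gives (a). For (b), use the connection $(1-\lambda)\nabla+\lambda\nabla'$ on $P\times\rr\to S\times\rr$. The resulting chain homotopy does not increase supports. Statement (c) follows from (b).
\end{proof}

Let $M'\subset M$ be open. A probe $P$ of $\tgm$ restricts to a probe $P'=\mu^{-1}(M')$ of $\tgm|_{M'}$, over an open subset of $S$. Evaluating on $P'$ and extending by zero gives a chain map $\dD_c(\tgm|_{M'})\to\dD_c(\tgm)$, which preserves finite type.

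\begin{prop}\label{prop:morita}
If $M'$ meets every orbit, this map is a homotopy equivalence. The same holds for $\dD_{c,\fin}$, $\dD$ and $\dD_\fin$. In particular, up to isomorphism the twisted cohomology groups depend only on $\XX$ and $\alpha$.
\end{prop}
\begin{proof}
The functor $P\mapsto P'$ is an equivalence on principal bundles with $T$-action. By Lemma \ref{lem:htpy}(b), it suffices to produce a connection on $P$ from one on $P'$, naturally and compatibly with shifts.

Fix a horizontal lift for $t:\tgm\to M$ and a cutoff function $c$ supported in $M'$. Let $v\in T_\sigma S$, $p\in P_\sigma$ and $p'\in P'_\sigma$. Let $w$ be the lift of $\mu_*v^h(p')$ at the arrow $p'^{-1}p$. The differential of the action sends $(v^h(p'),w)$ to a lift of $v$ at $p$. Average this lift over $p'$ with the probability measure $c(\mu(p'))\,dp'$.

The resulting connection is natural, hence invariant under $T\times S^1$. It is compatible with shifts, since $\mu_*X_P=0$ and the differential of the action sends $(X_P(p'),0)$ to $X_P(p)$.
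\end{proof}

\subsection{The case of a compact group}

Suppose that $M$ is a point, so that $\tgm=\tG$ is a compact Lie group. A closed abelian subgroup $T\subset\tG$ acts on $P=\tG$ by left translations. This is a probe over a point. By (D1) and (D2), the values of a delocalized form $\omega$ on these probes define a twisted class function $f_\omega$ on $\tG$.

\begin{prop}\label{prop:point}
The map $\omega\mapsto f_\omega$ gives quasi-isomorphisms $\dD(\tG)\to R^\infty_\tw(\tG)$ and $\dD_\fin(\tG)\to R_\tw(\tG)$, where the targets are placed in even degree.
\end{prop}
\begin{proof}
By Lemma \ref{lem:class}, $f_\omega$ lies in the stated space. Averaging over $\tG$ retracts all connections onto principal connections. By Lemma \ref{lem:htpy}(c), we may use only probes with a principal connection. We show that the map is then bijective.

Let $S$ be connected, and define $\phi_p:T\to\tG$ by $\zeta p=p\,\phi_p(\zeta)$. By \cite{CF}, all the $\phi_p$ are conjugate to one homomorphism $\phi$. The set $Q=\{p:\phi_p=\phi\}$ is a reduction of $P$ to the centralizer $Z_\phi$ of $\phi(T)$, and it is preserved by parallel transport. Thus probes of type $\phi$ are the same as principal $Z_\phi$-bundles with connection.

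Given $f$, let $\omega_\xi(\zeta)$ be the Chern--Weil form obtained by substituting the curvature of $Q$ in the Taylor series of $X\mapsto f(\phi(\zeta)\exp(-X))$. Conditions (D1) and (D2) are clear. A shift by $\beta$ changes the curvature by $-\phi_*d\beta$, which gives (D3). We have $f_\omega=f$, and $\omega$ has finite type if $f\in R_\tw(\tG)$. This proves surjectivity.

For injectivity we use the theorem of Freed and Hopkins \cite{FH}: every differential form attached naturally to principal bundles with connection, for a fixed Lie group, is the Chern--Weil form of an invariant polynomial. So for fixed $\phi$ and $\zeta$, the components of $\omega_\xi(\zeta)$ are given by invariant polynomials $p_k$ on the Lie algebra of $Z_\phi$.

Let $C$ be a maximal torus of $Z_\phi$, with Lie algebra $\mathfrak c$. Take the trivial bundle, with a connection form $\beta\in\Omega^1(S,\mathfrak c)$. The action of $T$ extends to $T\times C$, and the resulting probe is a shift of one pulled back from a point. If $f_\omega=0$, then (D1) and (D3) give $p_k(d\beta)=0$ for all $S$ and $\beta$. Hence $p_k$ vanishes on $\mathfrak c$, and so $p_k=0$.
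\end{proof}

\begin{rmk}\label{rmk:stalk}
Combining this with Lemmas \ref{lem:slice} and \ref{lem:htpy}(a) and Proposition \ref{prop:morita} gives a Poincar\'e lemma. The cohomology sheaves of $\dD$ and $\dD_\fin$ on $|\XX|$ are even, and restriction to the orbit of $x$ identifies their stalks with $R^\infty_\tw(\tG)$ and $R_\tw(\tG)$, where $\tG$ is the isotropy group of $\tgm$ at $x$.
\end{rmk}

\section{Non-commutative Chern character}

\subsection{The convolution algebra}

As in \cite{TX06}, tensor products are completed inductive tensor products, or equivalently bornological ones. Thus $\aA^{\otimes k}=C_c^\infty(\gm^k,L^{\boxtimes k})$. The groups $HP_*(\aA)$ are the homology of
$$CC(\aA)=\aA\times\prod_{k\geq1}\aA^+\otimes\aA^{\otimes k}$$
with the differential $b+\mathrm B$, where $\aA^+$ is the unitization. Part (a) of the next lemma is a twisted form of the Morita invariance in \cite{CM}. The deduction of (d) from (b) is as in \cite{BP}.

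\begin{lem}\label{lem:HH}
\begin{itemize}
\item[(a)] If an open set $M'\subset M$ meets every orbit, the inclusion of convolution algebras induces isomorphisms on $HH_*$ and $HP_*$.
\item[(b)] $HH_k(\aA)=0$ for $k>\dim M+1$.
\item[(c)] If $\tgm=\tG$ is a group, then $HP_1(\aA)=0$. Averaging the degree zero component under conjugation gives $HP_0(\aA)\cong R^\infty_\tw(\tG)$.
\item[(d)] If $M$ is a directed union of invariant open sets $U_i$, then $HP_*(\aA)=\varinjlim HP_*(\aA(U_i))$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Put $M_1=M'$, $M_2=M$ and $Y_{ij}=t^{-1}(M_i)\cap s^{-1}(M_j)\subset\tgm$. Let $\aA_{ij}$ be the space of twisted functions in $C_c^\infty(Y_{ij})$.

The map $t:Y_{jk}\to M_j$ is a submersion. A fiberwise tubular neighborhood of its graph gives an $S^1$-equivariant map $r(x,\delta)\in Y_{jk}$, defined near the graph in $M_j\times Y_{jk}$, with $t(r(x,\delta))=x$ and $r(t(\delta),\delta)=\delta$. Choose an $S^1$-invariant smooth function $\varphi$, equal to $1$ on the graph and supported in the domain of $r$, such that $r$ is proper on $\supp\varphi$. Let $c$ be a cutoff function supported in $M_j$. The formula
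$$h(a)(\gamma,\delta)=c(s(\gamma))\,\varphi(s(\gamma),\delta)\,a\big(\gamma\,r(s(\gamma),\delta)\big)$$
defines bounded maps $h:\aA_{ik}\to\aA_{ij}\otimes\aA_{jk}$. They are sections of the product, and they commute with left convolution. Applied to the last factor, with the usual sign, $h$ therefore contracts the augmented bar complex
\begin{equation}\label{eq:bar}
\aA_{ij}\otimes\aA_{jj}^{\otimes\bullet}\otimes\aA_{jk}\longrightarrow\aA_{ik}.
\end{equation}
In particular our algebras are H-unital, so $HH_*(\aA_{ii})$ is computed by $(\aA_{ii}^{\otimes(\bullet+1)},b)$.

Consider the usual Morita double complex
$$E^{ij}_{pq}=\aA_{ij}\otimes\aA_{jj}^{\otimes p}\otimes\aA_{ji}\otimes\aA_{ii}^{\otimes q},$$
with the factors arranged cyclically. By \eqref{eq:bar}, its augmentations to the Hochschild complexes of $\aA_{ii}$ and $\aA_{jj}$ are quasi-isomorphisms. The first augmentation shows that $E^{11}\to E^{12}$ is a quasi-isomorphism. The second then shows that $\aA_{11}\to\aA_{22}$ induces an isomorphism on $HH_*$, and hence on $HP_*$.

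(b) Let $n=\dim M+1$. A countable disjoint union of balls in $\rr^n$ admits a surjective submersion to $M$. By (a), we may assume that $M$ is open in $\rr^n$.

Let $\aA_2$ be the $\aA$-bimodule of compactly supported sections of $L\boxtimes L$ on the manifold $\gm_2$ of composable pairs. The product $\aA_2\to\aA$ has the bimodule section $a\mapsto c(s(\gamma))a(\gamma\delta)$. So $HH_*(\aA)$ is a direct summand of $H_*(\aA,\aA_2)$.

Now $\gm_2$ is the zero set of the submersion $\gm\times\gm\to\rr^n$, $(\gamma,\delta)\mapsto s(\gamma)-t(\delta)$. The Koszul complex $\aA\otimes\aA\otimes\wedge^\bullet\cc^n$ of this function is a bimodule resolution of $\aA_2$ of length $n$. It has a bounded linear contraction, by Hadamard's lemma and a partition of unity. By \eqref{eq:bar}, $H_k(\aA,\aA\otimes\aA)$ is $\aA$ for $k=0$ and vanishes otherwise. Hence $H_k(\aA,\aA_2)=0$ for $k>n$.

(c) The same argument applies with $n=0$. It shows that $HH_k(\aA)=0$ for $k>0$, and that $HH_0(\aA)$ embeds in $H_0(\aA,\aA\otimes\aA)=\aA$. With Haar measure of mass one, this embedding is averaging under conjugation.

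(d) Cyclic homology commutes with the directed union, because each space of chains does. By (b) and Connes' exact sequence \cite{Lod}, $HP_k=HC_k$ for $k>\dim M+1$, for all the algebras involved.
\end{proof}

Let $CC_c(\aA)$ be the union of the complexes $CC(\aA(U))$ over the invariant open sets $U$ with relatively compact image in $|\XX|$. By (d), this subcomplex computes $HP_*(\aA)$.

\subsection{The trace and the chain map}

Fix a probe $\xi$. Let $\mathcal E$ be the space of smooth sections over $P$ of the pull-back of $\wedge T^*S$. We regard its elements as forms on $S$ with values in functions on the fibers. Horizontal differentiation is a covariant derivative $D$ on $\mathcal E$. Its curvature $F=D^2$ is a $2$-form with values in vertical vector fields. The group $T$ acts by $(\zeta f)(p)=f(\zeta^{-1}p)$.

Let $\mathcal K$ be the algebra of fiberwise integral operators whose kernels are smooth, form-valued, and have support proper over $S$. For $k\in\mathcal K$, put $\Tr k=\int k(p,p)\,dp\in\Omega^*(S)$. This is a graded trace. The operators $[D,k]$, $Fk$ and $kF$ lie in $\mathcal K$, and
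\begin{equation}\label{eq:trace}
d\Tr k=\Tr[D,k],\qquad \Tr[F,k]=0.
\end{equation}
Indeed, $P$ is a product near any compact subset of a fiber, and there $D$ is $d$ plus a $1$-form with values in vertical vector fields. The commutator of a vector field with a compactly supported smoothing operator has trace zero.

The algebra $\aA$ acts on $\mathcal E$ by the kernels $a(p^{-1}q)$. They lie in $\mathcal K$, because properness of $\tgm$ makes $P\to S\times M$ proper. The action of $T$ commutes with $\aA$, $D$ and $F$. Put
$$\langle k_0,\dots,k_n\rangle(\zeta)=\int_{\Delta^n}\Tr\big(\zeta\,k_0e^{-r_0F}k_1e^{-r_1F}\cdots k_ne^{-r_nF}\big)\,dr_1\cdots dr_n,$$
where $\Delta^n=\{r_i\geq0,\ \sum r_i=1\}$. The exponentials are finite sums. Define
\begin{equation}\label{eq:tau}
\tau(a_0\otimes\cdots\otimes a_n)_\xi=\langle a_0,[D,a_1],\dots,[D,a_n]\rangle.
\end{equation}
This expression is bounded and multilinear, and it vanishes for $n>\dim S$. It therefore extends to $CC(\aA)$.

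\begin{prop}\label{prop:tau}
Formula \eqref{eq:tau} defines a chain map $\tau:CC_c(\aA)\to\dD_c(\tgm)$. It is natural for open subsets of $M$ and for proper equivariant maps.
\end{prop}
\begin{proof}
Condition (D1), the support condition and naturality follow from the definition. Condition (D2) holds because the kernels come from twisted functions.

A shift replaces $D$ by $D+\sum_j\beta^jX_{j,P}$. The vector fields $X_{j,P}$ commute with $\aA$, with $D$ and with one another. So $[D,a]$ is unchanged, and $F$ becomes $F+\sum_jd\beta^jX_{j,P}$. As operators on $\mathcal E$ we have $\partial_j\zeta=-\zeta X_{j,P}$. Since $\sum r_i=1$, this gives (D3).

By \eqref{eq:trace} and $[D,F]=0$,
\begin{align*}
d\langle a_0,[D,a_1],\dots,[D,a_n]\rangle={}&\langle[D,a_0],\dots,[D,a_n]\rangle\\
&+\sum_{i=1}^n(-1)^{i-1}\langle a_0,[D,a_1],\dots,[F,a_i],\dots,[D,a_n]\rangle.
\end{align*}
We finish as in \cite{JLO,Gor}. Inserting $1$ after each of the $n+1$ entries of a bracket and summing returns that bracket. Together with cyclicity, this identifies the first term with $\tau\mathrm B(a_0\otimes\cdots\otimes a_n)$. Integration along one direction of the simplex gives
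$$\langle\dots,k,[F,a],k',\dots\rangle=\langle\dots,ka,k',\dots\rangle-\langle\dots,k,ak',\dots\rangle,$$
read cyclically when $[F,a]$ is the last entry. By the Leibniz rule for $[D,\cdot]$, the second term is then $\tau b(a_0\otimes\cdots\otimes a_n)$.
\end{proof}

\subsection{The Chern character of finite type}

For a probe and a character $\chi$ of $T$, let $e_\chi$ be the corresponding isotypic projection on $\mathcal E$. Call a subset $\Sigma\subset\aA$ \emph{tame} if it satisfies two conditions:
\begin{itemize}
\item its elements are supported in a common compact set;
\item for every probe, each point of $S$ has a neighborhood over which $e_\chi\Sigma=0$ for all but finitely many $\chi$.
\end{itemize}
Finite unions of tame sets are tame. Both kinds of functoriality preserve tameness.

\begin{lem}\label{lem:tame}
Every tame set lies in a tame Fr\'echet $*$-subalgebra $\bB\subset\aA$ which has submultiplicative seminorms and is stable under holomorphic functional calculus. Over these subalgebras, $K^*_\alpha(\XX)=\varinjlim K_*(\bB)$.
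\end{lem}
\begin{proof}
Given $\Sigma$, choose a compact set $C\subset M$ such that all supports lie in the compact groupoid $\tgm|_C$. Let $\bB$ consist of the elements $a\in\aA$ supported in $\tgm|_C$ with the following property: $e_\chi a$ vanishes on every fiber of every probe on which $e_\chi\Sigma$ vanishes.

The $e_\chi$ are self-adjoint and commute with $\aA$, so $\bB$ is a closed tame $*$-subalgebra. The $C^k$-norms on it are submultiplicative after rescaling. By \eqref{eq:inverse}, $\bB$ and its matrix algebras are stable under holomorphic functional calculus. Hence $\bB$ has the same $K$-theory as its $C^*$-closure.

It remains to show that the union of these algebras is dense in $C^*_r(\gm,L)$. This union is the set of tame elements, which is an ideal of $\aA$. Choose countably many slices $V_i$ as in Lemma \ref{lem:slice} which together meet every orbit, and pull $\tgm$ back to $M\sqcup\coprod V_i$. On $V_i\rtimes\tG_i$, consider the functions $\varphi(v)\psi(g)$, where $\varphi\in C_c^\infty(V_i)$ and $\psi$ is a twisted matrix coefficient of a finite-dimensional representation. They are tame, since the weights of $T$ in that representation are locally constant on $S$. They span a dense subspace of the algebra of the slice.

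The slice algebras generate a dense ideal, so tame elements are dense for the enlarged groupoid. Now compress by the characteristic function of $M$. The compressed elements are tame for $\tgm$, because every probe of $\tgm$ extends to the enlarged groupoid.
\end{proof}

On the neighborhoods in the definition of tameness, a finite sum $e$ of projections $e_\chi$ satisfies $ea=a$ and $e[D,a]=[D,a]$ for all $a\in\bB$. So $\tau$ maps $CC(\bB)$ into $\dD_{c,\fin}$. We define $\ch_\fin$ as the $\cc$-linear extension of
$$K^*_\alpha(\XX)=\varinjlim K_*(\bB)\xrightarrow{\ \ch\ }\varinjlim HP_*(\bB)\xrightarrow{\ \tau\ }H^*_{c,\fin}(\XX,\alpha).$$
It is natural, and the square in Theorem \ref{thm:main} commutes by construction.

\subsection{Exact sequences}

We use two general results.
\begin{itemize}
\item For complete bornological algebras, $HP_*$ is invariant under smooth homotopies. It satisfies excision for extensions with a bounded linear section \cite{Mey01,Mey07}.
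\item For Fr\'echet algebras with submultiplicative seminorms, the Chern character commutes, up to nonzero universal constants, with the boundary maps of extensions having a continuous linear section \cite{Cun}. The $K$-theory here is that of \cite{Phi}, which is the usual one when the invertible elements of the unitization form an open set.
\end{itemize}

Call a closed invariant submanifold $Z$ of a $\gm$-manifold $N$ \emph{collared} if it has an invariant open neighborhood identified with an equivariant Euclidean vector bundle $E\to Z$, whose closed unit disc bundle is closed in $N$.

\begin{prop}\label{prop:axioms}
Let $\mathcal F$ be one of the four theories in Theorem \ref{thm:main}, and write $\mathcal F(N)$ for its value on $N\rtimes\tgm$.
\begin{itemize}
\item[(a)] An open subset of $M$ meeting every orbit induces an isomorphism on $\mathcal F$.
\item[(b)] $\mathcal F$ commutes with directed unions of invariant open sets and with finite disjoint unions.
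\item[(c)] The members of a smooth family of equivariant open embeddings $j_\lambda:N'\to N$, $\lambda\in\rr$, induce the same map on $\mathcal F$.
\item[(d)] A collared submanifold $Z\subset N$ gives a six-term exact sequence
$$\cdots\to\mathcal F^i(N\setminus Z)\to\mathcal F^i(N)\to\mathcal F^i(Z)\xrightarrow{\partial}\mathcal F^{i+1}(N\setminus Z)\to\cdots.$$
The maps $\tau$, $\ch$ and $\ch_\fin$ commute with $\partial$ up to nonzero constants.
\end{itemize}
\end{prop}
\begin{proof}
For $K$-theory, (a)--(c) and exactness are standard, proper groupoids being amenable; see \cite{TXL04}. For the other theories, (a) and (b) follow from Proposition \ref{prop:morita}, Lemma \ref{lem:HH} and compactness of supports.

In (c), the family gives a smooth homotopy of homomorphisms $\aA(N')\to\aA(N)$. For forms, pull back to $N'\times\rr$, extend by zero along the open embedding $N'\times\rr\to N\times\rr$, and integrate over $[0,1]$.

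For (d), let $\mathcal C(N)$ stand for the algebra $\aA(N)$, or for one of the complexes $\dD_c$ and $\dD_{c,\fin}$ of $N\rtimes\tgm$. Restriction $\mathcal C(N)\to\mathcal C(Z)$ has a linear section, bounded in the first case: pull back to $E$ and multiply by a bump function of $|v|$. Let $J$ be the kernel of restriction.

Choose a smooth function $\psi:[0,\infty)\to[0,1]$ which is $0$ near $0$ and $1$ on $[\frac12,\infty)$. For $\lambda\in[0,1]$, put $r_\lambda(v)=(1-\lambda+\lambda\psi(|v|))v$ on $E$, and extend $r_\lambda$ to $N$ by the identity. This is a proper equivariant homotopy fixing $Z$. Pull-back along it preserves both $J$ and $\mathcal C(N\setminus Z)$, and $r_1^*$ maps $J$ into $\mathcal C(N\setminus Z)$. So the inclusion $\mathcal C(N\setminus Z)\to J$ is a homotopy equivalence.

This gives the exact sequences, using excision in the case of $HP_*$. The map $\tau$ commutes with $\partial$ because it is a chain map commuting with restriction to $Z$.

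Finally, let $x\in K_i(\bB)$, with $\bB\subset\aA(Z)$ as in Lemma \ref{lem:tame}. Let $\bB[0,1)$ be the algebra of smooth functions $f:\rr\to\bB$ which are constant on $(-\infty,0]$ and zero on $[1,\infty)$. Evaluation at $0$ gives the linearly split extension
$$0\to\bB(0,1)\to\bB[0,1)\to\bB\to0.$$
Let $\partial'$ denote its boundary maps. The formula $f\mapsto f(2|v|-1)$ defines a homomorphism $\ell:\bB[0,1)\to\aA(N)$ with tame image. It lifts the inclusion of $\bB$, and maps $\bB(0,1)$ to a tame subset of $\aA(N\setminus Z)$. By naturality and \cite{Cun}, there is a constant $c_i\neq0$ with
$$\ch_\fin(\partial x)=\tau\ell_*\ch(\partial'x)=c_i\,\tau\ell_*\partial'\ch(x)=c_i\,\partial\,\ch_\fin(x).$$
The same computation without $\tau$ applies to $\ch$.
\end{proof}

\subsection{Proof of the main theorem}

Fix one of the transformations $\tau$ and $\ch_\fin$. Call an extension, or a $\gm$-manifold, \emph{good} if the transformation is an isomorphism for it in both degrees. By Proposition \ref{prop:axioms}(a), goodness is invariant under Morita equivalence. By (d) and the five lemma, if $Z\subset N$ is collared and two of $N$, $Z$, $N\setminus Z$ are good, then so is the third.

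\begin{lem}\label{lem:susp}
A $\gm$-manifold $N$ is good if and only if $N\times\rr$ is good.
\end{lem}
\begin{proof}
Let $\rr_\pm$ be the open half-lines. By Proposition \ref{prop:axioms}(c), both inclusions $N\times\rr_\pm\to N\times\rr$ induce isomorphisms. The exact sequence of $N\times\{0\}\subset N\times\rr$ therefore identifies $\mathcal F^{i-1}(N)$ with the kernel of the sum map $\mathcal F^i(N\times\rr)^2\to\mathcal F^i(N\times\rr)$. This identification commutes with the transformation up to a nonzero constant.
\end{proof}

\begin{lem}\label{lem:MV}
If a family of good invariant open sets is stable under finite intersections, then its union is good.
\end{lem}
\begin{proof}
By induction and Proposition \ref{prop:axioms}(b), it suffices to show that $N=U\cup V$ is good when $U$, $V$ and $U\cap V$ are good. Consider the open set
$$W=(U\times\rr_-)\cup(V\times\rr_+)\cup((U\cap V)\times\rr)\subset N\times\rr.$$
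Its closed submanifold $Z=(U\cap V)\times\{0\}$ is collared by $(x,v)\mapsto(x,\epsilon(x)v)$, where $\epsilon\geq0$ is an invariant smooth function on $N$ which is positive exactly on $U\cap V$. The complement of $Z$ is $(U\times\rr_-)\sqcup(V\times\rr_+)$. Hence $W$ is good.

Let $\varphi_U,\varphi_V$ be an invariant partition of unity, and put $m=\varphi_V-\varphi_U$. The fiber of $W$ over $x$ is an interval containing $(m(x)-1,m(x)+1)$. The open embeddings
$$j_\lambda(x,r)=\Big(x,\ m(x)+\frac{r-m(x)}{\sqrt{1+\lambda^2(r-m(x))^2}}\Big)$$
preserve $W$. Moreover $j_0$ is the identity, and $j_1$ maps $N\times\rr$ into $W$. So $W\to N\times\rr$ induces isomorphisms on both theories, and $N$ is good by Lemma \ref{lem:susp}.
\end{proof}

\begin{prop}\label{prop:reduce}
If every extension of a compact Lie group is good, then every extension of a proper Lie groupoid is good.
\end{prop}
\begin{proof}
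For a compact Lie group $G$, let $(*_G)$ be the following statement: for every extension $\tG$ and every orthogonal representation $V$ of $G$, all invariant open subsets of $V$ are good.

If $(*_G)$ holds for all isotropy groups of $\gm$, then $\tgm$ is good. To see this, apply Lemma \ref{lem:MV} to the invariant open sets contained in one of the neighborhoods of Lemma \ref{lem:slice}.

We prove $(*_G)$ by induction on the pair (dimension, number of components), ordered lexicographically. Write $V=V^G\oplus V'$. An invariant open set disjoint from $V^G$ has only proper subgroups of $G$ as isotropy groups. It is good by the induction hypothesis and the previous paragraph.

Next consider the product of an open box in $V^G$ and an open ball centered at $0$ in $V'$. The box is good by Lemma \ref{lem:susp} and the assumption. It is collared in the product, and its complement is good. So the product is good.

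The open sets of these two kinds form a family stable under finite intersections, and every invariant open set is a union of them. Lemma \ref{lem:MV} gives $(*_G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to treat a compact group $\tG$, with Haar measure of mass one. On a probe over a point, only the degree zero component $a$ of a cyclic chain contributes, and
$$f_{\tau(a)}(g)=\int_{\tG}a(p^{-1}gp)\,dp.$$
So $\tau$ is an isomorphism, by Lemma \ref{lem:HH}(c) and Proposition \ref{prop:point}.

By the Peter--Weyl theorem, the $C^*$-algebra is a direct sum of matrix algebras, indexed by the twisted irreducible characters. Hence $K_1=0$, and $K_0$ is free on one minimal projection from each summand. Such a projection is a matrix coefficient, hence tame, and its average under conjugation is the corresponding character. By Proposition \ref{prop:point}, $\ch_\fin$ is an isomorphism.

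The assertion on orbifolds is Proposition \ref{prop:orb} below.
\end{proof}

\section{Orbifolds and quotient stacks}

In this section connection forms on circle bundles are imaginary. Thus our $\theta$, $B$, $\Omega$ and $\eta$ absorb the factor $2\pi i$ of \cite{TX06,TX15}.

\subsection{Orbifolds}

By \cite[\S3]{TX06}, a gerbe on an orbifold has a presentation with $\gm$ \'etale, a multiplicative connection $\theta$ on $\tgm$, and a curving $B\in\Omega^2(M)$. Thus $d\theta=s^*B-t^*B$, and we put $\Omega=dB$. Let $S\gm$ be the manifold of loops. The form $\theta$ is a flat connection on the circle bundle $S\tgm\to S\gm$. Let $(L',\nabla')$ be the associated flat line bundle. Setting their formal variable equal to $1$, the complex of Tu and Xu is
\begin{equation}\label{eq:TXcomplex}
\big(\Omega^*_c(S\gm,L')^\gm,\ \nabla'-\Omega\wedge\cdot\,\big),
\end{equation}
with supports compact modulo $\gm$. We regard its elements as twisted horizontal forms on $S\tgm$.

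\begin{prop}\label{prop:orb}
The inclusion $\dD_{c,\fin}(\tgm)\to\dD_c(\tgm)$ is a homotopy equivalence, and both complexes are homotopy equivalent to \eqref{eq:TXcomplex}.
\end{prop}
\begin{proof}
The map $P/S^1\to S$ is \'etale, so the connection of a probe is a connection form $\vartheta$ on $P\to P/S^1$. Call it \emph{special} if $\vartheta(p\gamma)=\vartheta(p)+\theta(\gamma)$, as forms on $P\times_M\tgm$. Averaging $\vartheta(p\gamma)-\theta(\gamma)$ over $\gamma$ with a cutoff function retracts all probes onto special ones. By Lemma \ref{lem:htpy}(c), we may use only special probes.

Two special connections differ by a $1$-form on $S$. The form $\kappa=d\vartheta-\mu^*B$ descends to $S$, and $d\kappa=-\mu^*\Omega$. For $\zeta\in T$, the map $h_\zeta:P\to S\tgm$, $p\mapsto p^{-1}(\zeta p)$, is equivariant. It is horizontal because $\zeta$ preserves $\vartheta$. For $w$ in \eqref{eq:TXcomplex}, put
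$$\Psi(w)_\xi(\zeta)=e^\kappa\,h_\zeta^*w.$$
Conditions (D1) and (D2) are clear, and $d\Psi(w)=\Psi(\nabla'w-\Omega w)$. Locally on $S$, the identity component of $T$ acts through a character $\chi$ with values in the central circle. A shift changes $\kappa$ by $-\chi_*d\beta$. This gives (D3), and it also shows that $\Psi(w)$ has finite type.

It remains to show that $\Psi$ is a bijection onto all compactly supported forms on special probes. Let $\omega$ be such a form. By (D2) and (D3), $e^{-\kappa}\omega_\xi(\zeta)$ does not depend on $\vartheta$. By (D1), it depends only on $P$ and the automorphism $\zeta$. After the choice of a local section of $P$, this pair is determined by a horizontal map $h:S\to S\tgm$.

Conversely, let $h$ be a horizontal map with $S$ connected. It acts by left multiplication on the pull-back of $t:\tgm\to M$, preserving the special connection $\theta$. Some power of $h$ is a constant in $S^1$, so this automorphism generates a compact abelian Lie group, and we obtain a probe.

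Every horizontal map factors locally through a horizontal local section of $S\tgm\to S\gm$. By (D1) and (D2), the values of $e^{-\kappa}\omega$ on these sections define an invariant $L'$-valued form $w$. It is the unique form with $\Psi(w)=\omega$, and it has the same support in $|\XX|$.
\end{proof}

\subsection{Extension of scalars}

Let $\XX=[N/G]$, with $G$ compact. By Morita invariance, we may take $\gm$ to be a pull-back of $N\rtimes G$. Then there is a homomorphism $\rho:\gm\to G$ which is injective on isotropy groups.

A function $f\in R^\infty(G)$ acts on cyclic chains as multiplication by $f(\rho(\gamma_0)\cdots\rho(\gamma_k))$. This action commutes with $b$ and $\mathrm B$. A unitary representation $\pi$ of $G$ acts on $K$-theory through the homomorphism $a\mapsto(\pi\circ\rho)\,a$ from $\aA$ to matrices over $\aA$. On chains, this homomorphism followed by the matrix trace is the action of the character of $\pi$. Hence $\ch$ is $R(G)$-linear.

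\begin{lem}\label{lem:flat}
Let $R=R(U(n))$ and $R^\infty=R^\infty(U(n))$. Then $R^\infty$ is flat over $R$. For every closed subgroup $K\subset U(n)$ and every extension $\tK$, multiplication
$$m_K:R_\tw(\tK)\otimes_RR^\infty\to R^\infty_\tw(\tK)$$
is bijective.
\end{lem}
\begin{proof}
Let $C$ be the diagonal torus and $\Delta=\prod_{i<j}(z_i-z_j)$. It is classical that $R(C)$ is free over $R$, and that the pairing
$$(f,f')=\Delta^{-1}\sum_{w\in S_n}\mathrm{sgn}(w)\,w(ff')$$
is perfect. Alternating smooth functions are divisible by $\Delta$, so the pairing extends to $C^\infty(C)$, with values in $C^\infty(C)^{S_n}=R^\infty$. For dual bases, the identity $f=\sum_ie_i\,(e_i^*,f)$ extends by density. Hence $C^\infty(C)=R(C)\otimes_RR^\infty$.

Smooth germs are flat over real analytic germs \cite{Mal}, which are flat over Laurent polynomials. By a partition of unity, $C^\infty(C)$ is flat over $R(C)$, and so over $R$. Its direct summand $R^\infty$ is therefore flat over $R$.

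Suppose first that $K$ is abelian. We may assume that $K\subset C$. Let $Z\subset K$ be the image of the center of $\tK$. It is an open subgroup, since it is the kernel of the commutator map from $K$ to its discrete dual. Twisted class functions are exactly the twisted functions supported on the center. Division by a twisted character of the center thus identifies $m_K$ with
$$R(Z)\otimes_{R(C)}C^\infty(C)\to C^\infty(Z).$$
Let $\chi_1,\dots,\chi_r$ be a basis of the group of characters of $C$ which are trivial on $Z$. The left side is $C^\infty(C)/(\chi_1-1,\dots,\chi_r-1)$. The map $(\chi_j):C\to(S^1)^r$ is a submersion with kernel $Z$, so $m_K$ is bijective by Hadamard's lemma.

In general, apply Lemma \ref{lem:ind} to $\tK\to U(n)$. It gives subgroups $\tH_i$ lying over abelian subgroups $H_i\subset K$. If $m_K(x)=0$, then the restriction $x_i$ of $x$ to each $\tH_i$ vanishes by the abelian case. So $x=\sum_i(I_i\otimes1)x_i=0$. If $f\in R^\infty_\tw(\tK)$, write $f|_{\tH_i}=m_{H_i}(y_i)$. Then $f=m_K\big(\sum_i(I_i\otimes1)y_i\big)$.
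\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:quot}]
Embed $G$ in $U(n)$. Lemma \ref{lem:flat}, for the trivial extension, gives $R^\infty(G)=R(G)\otimes_RR^\infty$. So it suffices to show that
\begin{equation}\label{eq:base}
(K^*_\alpha(\XX)\otimes\cc)\otimes_RR^\infty\to HP_*(\aA)
\end{equation}
is bijective, for all extensions equipped with a homomorphism $\rho:\gm\to U(n)$ injective on isotropy groups.

The maps in Proposition \ref{prop:axioms} are module maps. By flatness, that proposition holds for the transformation \eqref{eq:base}. On a slice $V$ with isotropy group $K$, the homomorphism $\rho$ defines a $K$-equivariant Hermitian bundle over $V$. This bundle is isomorphic to the pull-back of its fiber at $0$. After conjugating $\rho$ on the linking groupoid by a map $V\to U(n)$, we may therefore assume that $\rho$ on $V\rtimes K$ comes from an embedding $K\to U(n)$.

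The proofs of Lemmas \ref{lem:susp} and \ref{lem:MV} and of Proposition \ref{prop:reduce} now apply without change. They reduce the assertion to closed subgroups $K\subset U(n)$, for which \eqref{eq:base} is $m_K$.
\end{proof}

\subsection{Global twisted equivariant forms}

Let $N$ be a compact right $G$-manifold. By \cite{TX15}, the class $\alpha$ is represented by an equivariant bundle gerbe with connection and curving. This means the following data.
\begin{itemize}
\item An equivariant surjective submersion $\pi:Y\to N$, and a $G$-equivariant central extension $\tH$ of $H=Y\times_NY\toto Y$.
\item An invariant multiplicative connection $\theta$ on $\tH$.
\item An equivariant $2$-form $B(X)=B+m(X)$ on $Y$ and an equivariant $3$-form $\eta(X)=\eta_3+\eta_1(X)$ on $N$, such that
$$(d+\iota_X)\theta=s^*B(X)-t^*B(X),\qquad (d+\iota_X)B(X)=\pi^*\eta(X).$$
\end{itemize}
We take $\tgm=\tH\rtimes G$. Its algebra is the crossed product $C_c^\infty(H,L)\rtimes G$. Under the usual identification of equivariant cyclic homology with that of the crossed product \cite{Bry}, $HP_*(\aA)$ is the group $HP^G_*(C_c^\infty(H,L))$ considered in \cite{TX15}.

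Let $C\subset G$ be a closed abelian subgroup. Pull $\tH$ back to $\pi^{-1}(N^C)\times C$ by $(y,g)\mapsto(y,yg^{-1})$, and give it the connection
\begin{equation}\label{eq:conn}
\theta+m(g^{-1}dg)(y).
\end{equation}
Since $\iota_X\theta=s^*m(X)-t^*m(X)$, this connection is invariant under $h\mapsto k^{-1}h\,(kg^{-1})$ for $k\in\tH$. So the bundle and the connection descend to $N^C\times C$. Write $g^{-1}dg=\sum_j\varepsilon^jX_j$. On $\pi^{-1}(N^C)$ we have $\iota_{X_j}B+dm(X_j)=\pi^*\eta_1(X_j)$, and hence $B(X_j,X_k)=0$. The curvature is therefore
\begin{equation}\label{eq:curv}
-\sum_j\varepsilon^j\wedge\eta_1(X_j).
\end{equation}

Fixing $g$ gives a flat $G^g$-equivariant line bundle $(L^g,\nabla^g)$ on $N^g$, as in \cite{TX15}. Its connection form vanishes on the generators of $\fg^g$. For $X\in\fg^g$, parallel transport along $g\exp(\epsilon X)$ gives an isomorphism $j_X:L^g\to L^{g\exp X}$ over $N^g\cap N^X$. By \eqref{eq:curv},
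\begin{equation}\label{eq:j}
j_X^*\nabla^{g\exp X}=\nabla^g-\eta_1(X),\qquad j_{X+X'}=j_{X'}j_X\quad\text{if }[X,X']=0.
\end{equation}
For small $X$ one has $N^{g\exp X}=N^g\cap N^X$ and $G^{g\exp X}=G^g\cap G^X$ \cite{BG,DV93}.

Let $\gG_g$ be the localized complex of \cite{TX15}. It consists of the germs at $0$ of $G^g$-equivariant smooth maps $\fg^g\to\Omega^*(N^g,L^g)$, with differential $\nabla^g+\iota_X-\eta(X)$. Following the proposal made there, we glue these complexes as Block and Getzler do.

\begin{defn}\label{def:global}
The complex $\gG(N)$ consists of the $G$-invariant families $(w_g\in\gG_g)_{g\in G}$ such that, for each $g$ and all sufficiently small $X\in\fg^g$,
\begin{equation}\label{eq:glue}
j_X^*w_{g\exp X}(X')=w_g(X+X')|_{N^{g\exp X}}
\end{equation}
as germs in $X'\in\fg^{g\exp X}$.
\end{defn}

By \eqref{eq:j}, the differentials respect \eqref{eq:glue}. Moreover, \eqref{eq:glue} extends any germ $w_g$ to a compatible family near the conjugacy class of $g$. So $\gG(N)$ is the space of sections of a sheaf on the space of conjugacy classes, with stalks $\gG_g$. This sheaf is fine, since $f\in R^\infty(G)$ acts on it by $f(g\exp X)$.

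To compare $\gG(N)$ with $\dD(\tgm)$, we again single out special probes. A principal $\tgm$-bundle $P\to S$ gives a principal $G$-bundle $Q=P/\tH$ with an equivariant map $f:Q\to N$, and $P$ is a circle bundle over $Q\times_NY$. Consider pairs $(A,\vartheta)$, where $A$ is a principal connection on $Q$, and $\vartheta$ is a $G$-invariant connection on this circle bundle with
$$\vartheta(ph)=\vartheta(p)+\theta(h)\quad(h\in\tH),\qquad \iota_X\vartheta=\mu^*m(X)\quad(X\in\fg).$$
Such forms $\vartheta$ exist. Invariance and the first condition are obtained by averaging. Then $\iota_X\vartheta-\mu^*m(X)$ descends to $Q$, and one subtracts its pairing with $A$. The forms $\vartheta$ constitute an affine space over $\Omega^1(S,i\rr)$.

Fix an invariant horizontal lift for $\pi$. A pair $(A,\vartheta)$ then determines a connection on $P\to S$, which we call \emph{special}. Conversely, any connection determines a unique pair for which $A(v^h)\in\mathrm{ad}\,Q$ and $\vartheta(v^h)$ have zero average on each fiber, with respect to $c(\mu(p))\,dp$. In both directions, a shift by $\beta\otimes\Xi$, with $\Xi\in\ft$, corresponds to subtracting $\beta A(\Xi_Q)$ from $A$ and $\beta\nu$ from $\vartheta$. Here $\nu=\vartheta(\Xi_P)$ is a function on $S$. By Lemma \ref{lem:htpy}(c), we may use only special probes.

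For a special probe, $\kappa=d\vartheta-\mu^*B$ descends to $Q$, and $(d+\iota_X)\kappa=-f^*\eta(X)$. Let $S$ be connected. As in Proposition \ref{prop:point}, $Q$ has a reduction $Q_\phi$ on which $T$ acts through a homomorphism $\phi:T\to G$. Let $\zeta\in T$ and $g=\phi(\zeta)$. Then $f(Q_\phi)\subset N^g$, and the equation $\zeta p=(p\,h_\zeta)g$ defines a unit section $h_\zeta$ of $f^*L^g$ over $Q_\phi$. It is parallel, since $\zeta$ and $g$ preserve $\vartheta$. Put
$$\Psi(w)_\xi(\zeta)=\hor\big(e^\kappa\,h_\zeta^*w_g(-F_A)\big)\in\Omega^*(S),$$
where $F_A$ is the curvature of $A$ and $\hor$ is the horizontal projection on $Q_\phi$.

\begin{lem}
$\Psi$ is a chain map from $\gG(N)$ to the delocalized forms on special probes.
\end{lem}
\begin{proof}
The Cartan map $w\mapsto\hor w(-F_A)$ intertwines $d+\iota_X$ and $d$. It is compatible with pull-back and with reduction of the structure group. This gives (D1) and the chain map property, and (D2) is clear.

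Let $\Xi\in\ft$ and $X=\phi_*\Xi$. Differentiate the equation defining $h_{\zeta\exp\epsilon\Xi}$ in $\epsilon$, and apply $\vartheta$. One finds that the connection \eqref{eq:conn} takes the value $\nu$ on this path. So $h_{\zeta\exp\epsilon\Xi}=e^{\epsilon\nu}j_{\epsilon X}h_\zeta$. For small $\epsilon\Xi$, \eqref{eq:glue} then gives
\begin{equation}\label{eq:eps}
\Psi(w)_\xi(\zeta\exp\epsilon\Xi)=\hor\big(e^{\kappa-\epsilon\nu}\,h_\zeta^*w_g(\epsilon X-F_A)\big).
\end{equation}
In particular $\Psi(w)_\xi$ is smooth on $T$.

Now shift by $\beta\otimes\Xi$. The curvature becomes $F_A-d\beta\,X$, and $\kappa$ becomes $\kappa-d\nu\wedge\beta-\nu\,d\beta$. Invariance of $\vartheta$ gives $\iota_X\kappa=-d\nu$ on $Q_\phi$. The change of horizontal projection therefore adds $d\nu\wedge\beta$ to $\hor\kappa$. It does not affect forms pulled back by $f$, since $f(Q_\phi)\subset N^X$. The total effect is to substitute $\epsilon=d\beta$ in \eqref{eq:eps}. This is (D3).
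\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:quot}]
We show that $\Psi$ is a quasi-isomorphism. Both complexes are defined for invariant open subsets of $N$, and are modules over invariant smooth functions. They are thus the global sections of complexes of fine sheaves on $N/G$, which is compact and of finite dimension. It suffices to treat an invariant tubular neighborhood $U$ of an orbit $O$.

\emph{Reduction to the orbit.} For $\dD$, restriction from $U$ to $O$ is a quasi-isomorphism, as in Remark \ref{rmk:stalk}. For $\gG$, note that the data $(L^g,\nabla^g,j_X,\eta)$ can be pulled back by equivariant maps. Let $r:U\times[0,1]\to U$ be the radial contraction, with $r_1=\mathrm{id}$ and $r_0(U)=O$. Put
$$b(X)=b_2+b_0(X)=\int_0^\lambda\iota_{\partial/\partial\lambda}\,r^*\eta(X)\,d\lambda.$$
Then $r^*\eta=r_0^*\eta+(d+\iota_X)b$. Parallel transport in $\lambda$ identifies the flat bundles $r^*L^g$ and $r_0^*L^g$. By \eqref{eq:curv}, it identifies $r^*j_X$ with $e^{-b_0(X)}r_0^*j_X$. Hence multiplication by $e^{b}$ is an isomorphism from the complex of $U\times[0,1]$ with the data pulled back by $r_0$ to the one with the data pulled back by $r$.

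For the former complex, the usual homotopy formula shows that restriction to either end is a quasi-isomorphism. The same then holds for the latter. Since $r_1^*$ is the identity, $r_0^*$ is a quasi-isomorphism from $\gG(U)$ to the complex of $U$ with the data pulled back from $O$. It factors through $\gG(O)$, and the second factor is a quasi-isomorphism, again by the usual homotopy formula. So $\gG(U)\to\gG(O)$ is a quasi-isomorphism.

\emph{The orbit.} Let $O=K\backslash G$, with base point $o$ and isotropy extension $\tK$. By Propositions \ref{prop:morita} and \ref{prop:point}, we must show that the map
$$\gG(O)\to R^\infty_\tw(\tK),\qquad w\mapsto\big(k\mapsto w_k(0)|_o\big),$$
is a quasi-isomorphism. It is $R^\infty(G)$-linear, so we may check this on the stalk at the conjugacy class of an element $g$.

Both stalks are finite direct sums, indexed by the $K$-conjugacy classes of the elements $k\in K$ which are conjugate to $g$ in $G$. The summand on the left is the localized complex of the orbit $K^k\backslash G^k$. By means of $j_X$, the summand on the right is the space of germs of $K^k$-equivariant maps $\mathfrak k^k\to L^k_o$. By \eqref{eq:glue}, the map between them is restriction to $o$ and to $\mathfrak k^k$.

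On this orbit $\eta$ is equivariantly exact, because $H^3_{K^k}(\mathrm{pt},\rr)=0$. Multiplying by the exponential of a primitive, we may assume that $\eta=0$; on the right this is multiplication by an invertible invariant function. The bundle $L^k$ becomes equivariantly trivial, with trivial connection, on the finite cover $(K^k)^0\backslash G^k$. Taking an isotypic component for the covering group reduces the assertion to trivial coefficients.

That case is the theorem of Duflo and Vergne \cite{DV90,DV93}: for compact Lie groups $K'\subset G'$, restriction to the base point is a quasi-isomorphism
$$\big(C^\infty(\fg',\Omega^*(K'\backslash G'))^{G'},\ d+\iota_X\big)\to C^\infty(\mathfrak k')^{K'}.$$
It passes to germs at $0$ by localization over $C^\infty(\fg')^{G'}$.
\end{proof}

\end{document}
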